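# A Short Proof of the Exponential Lower Bound for Parity Game Strategy Improvement

Claude

*Autonomous unpublished manuscript*

## Abstract

*Friedmann showed that the strategy improvement algorithm of Vöge and Jurdziński needs exponentially many iterations on certain parity games with linearly many nodes and quadratically many edges. We give a short and complete proof of this theorem. Our games have $5n+1$ nodes, and the algorithm takes exactly $3\cdot 2^n-5$ iterations on them. One formula describes every strategy of the run, and only two kinds of iteration have to be checked.*

## 1. Introduction

In a parity game, two players move a token forever along the edges of a graph whose nodes carry priorities. The largest priority seen infinitely often determines the winner. These games are a basic tool in the theory of tree automata [2] and in model checking for the modal $\mu$-calculus [3].

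Methods for solving them include Zielonka's recursive algorithm [12], Jurdziński's progress measures [8] and the quasi-polynomial algorithms that began with Calude et al. [1]. Strategy improvement, in the discrete form of Vöge and Jurdziński [10], repeatedly evaluates a strategy and moves every node to its best successor. It was a leading candidate for a polynomial-time algorithm until Friedmann [6] made it simulate a binary counter.

The games of [6] have $14n+11$ nodes, and their run is described by three large families of strategies, with most of the verification omitted. The simplest complete proof we know is in Friedmann's journal paper [7]. It uses $10n+4$ nodes and follows each increment of the counter through four phases. Fearnley [4] adapted the counter to Markov decision processes, and Fearnley and Savani [5] built PSPACE-completeness results on it. Zhong and Ye [11] recently obtained exponential bounds for deterministic Markov decision processes, where numerical rewards replace priorities.

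We prove the lower bound with a counter in which an entire carry takes one iteration. The following ideas are Friedmann's [6, 7]:

- leading all relevant paths into a sink;
- storing a bit in a cycle with an odd entrance and an even exit;
- delaying the closing of cycles by a deceleration lane;
- opening lower cycles through edges to the entrance of a higher one.

We make two changes. First, we remove all the selector nodes that pass the news of a newly set bit through his games, and connect everything directly to the entrances. Second, we replace the two-row lane by a transitive tournament with one node per bit. The intermediate phases of an increment then disappear, as does the initialization phase. The proof uses nothing beyond the definition of the algorithm.

Sections 2 and 3 fix the definitions. Section 4 explains the two building blocks informally, and Section 5 contains the games and the whole proof.

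## 2. Parity Games

A *parity game* $G=(V,V_0,V_1,E,\Omega)$ consists of a finite directed graph $(V,E)$ in which every node has a successor, a partition of $V$ into the nodes $V_0$ of player 0 and $V_1$ of player 1, and an injective *priority function* $\Omega:V\to\mathbb N$. Its *size* is $|E|$. We call a node even or odd according to its priority.

The owner of the current node chooses the next one. Player 0 wins the resulting infinite play if the highest priority that occurs infinitely often is even, and player 1 wins otherwise.

A *strategy* $\sigma$ of player 0 picks a successor $\sigma(v)$ for each $v\in V_0$. The graph $G|_\sigma$ is obtained by deleting all other edges that leave $V_0$.

## 3. Strategy Improvement

We use the algorithm of [10] with the same policy and initial strategy as in [6].

The *reward* of $v$ is $\Omega(v)$ if $v$ is even and $-\Omega(v)$ if $v$ is odd. Of two nodes, the one with the higher priority is *more relevant*. Two distinct sets $M,N\subseteq V$ are compared by the most relevant node of their symmetric difference, and we say that this node *decides*. We have $M\prec N$ if the deciding node is even and lies in $N$, or is odd and lies in $M$. This is a total order.

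Fix a strategy $\sigma$. A *dominating cycle node* is the most relevant node of some simple cycle of $G|_\sigma$. A loopless path in $G|_\sigma$ from $v$ to a dominating cycle node $u$ yields a triple $(u,M,\ell)$, where $M$ is the set of nodes on the path that are more relevant than $u$, and $\ell$ is the length of the path. Triples are ordered first by the reward of $u$, then by $M$, and finally by $\ell$. The last criterion will play no role.

The *valuation* of $v$ is the least triple obtained in this way. When $\sigma$ is understood, we write $[v]$ for its second component, and $v\prec w$ if $v$ has a smaller valuation than $w$. A node is the *best* of a set if its valuation is strictly greater than all the others.

The strategy $\sigma$ is *improvable* if some $v\in V_0$ has a successor $w$ with $\sigma(v)\prec w$. The *locally optimizing policy* replaces $\sigma$ by the strategy $\sigma'$ that sends each $v\in V_0$ to a successor of greatest valuation. This successor will always be unique in our games, so tie-breaking does not matter.

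The algorithm starts from the strategy $\iota$ that sends each $v\in V_0$ to its successor of greatest reward. While the current strategy $\sigma$ is improvable, it replaces $\sigma$ by $\sigma'$. Each replacement is one *iteration*.

## 4. Critical Graphs

This section only motivates the construction. The proofs do not depend on it.

The *clock* consists of player 0 nodes $c_1,\dots,c_n$ with decreasing even priorities. Each has edges to all earlier clock nodes and to a common set of outside nodes. Suppose that they all point to the best outside node. Then $c_1$ is the best clock node, so all later ones switch to it. This makes $c_2$ the best, so all later ones switch to $c_2$, and so on. Every iteration produces a new best node. When some outside node overtakes the clock, all clock nodes switch to it at once and the process starts again.

A *gate* stores bit $i$. It has the following shape, where only $e_i$ belongs to player 1.

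$$
\begin{array}{ccccccc}
f_i & \longrightarrow & e_i & \longrightarrow & g_i & \longrightarrow & \text{higher entrances}\\
 & & \downarrow\uparrow & & & & \\
 & & d_i & \longrightarrow & \cdots & &
\end{array}
$$

The entrance $f_i$ has a large odd priority, and the exit $g_i$ has the next even one. If $d_i$ points away from $e_i$, player 1 moves from $e_i$ to $d_i$, and entering at $f_i$ is a loss for player 0. If $d_i$ points to $e_i$, the two nodes form a cycle that player 0 wins. Player 1 must then leave through $g_i$, which outweighs $f_i$.

The priorities of $d_i$ and $e_i$ are tiny, so $d_i$ prefers a new best clock node to closing its cycle. But $d_i$ sees only $c_1,\dots,c_{i-1}$. The lowest open gate therefore closes first, and its entrance overtakes the clock. In the next iteration this one entrance restarts the clock, opens all lower gates and attracts their exits.

## 5. Super-Polynomial Lower Bound

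For $n\ge 1$, the game $\mathcal H_n$ has a *sink* $f_{n+1}$ and five nodes $c_i,d_i,e_i,f_i,g_i$ on each *level* $i\in\{1,\dots,n\}$. Player 1 owns the nodes $e_i$, and player 0 owns all others. Figure 1 gives the priorities and edges, where

$$S_i:=\{f_1,\dots,f_{n+1}\}\cup\{c_1,\dots,c_{i-1}\}.$$

| Node | Priority | Successors |
|---|---|---|
| $f_{n+1}$ | $1$ | $\{f_{n+1}\}$ |
| $d_i$ | $2i+1$ | $S_i\cup\{e_i\}$ |
| $e_i$ | $2i+2$ | $\{d_i,g_i\}$ |
| $c_i$ | $4n+4-2i$ | $S_i$ |
| $f_i$ | $4n+2i+1$ | $\{e_i\}$ |
| $g_i$ | $4n+2i+2$ | $\{f_{i+1},\dots,f_{n+1}\}$ |

**Figure 1. The Game $\mathcal H_n$**

The $d$- and $f$-nodes are odd and the others are even. In order of increasing relevance, the nodes are

$$f_{n+1},\quad d_1,e_1,\dots,d_n,e_n,\quad c_n,\dots,c_1,\quad f_1,g_1,\dots,f_n,g_n .$$

As in [6], the sink has a self-loop. It may be subdivided by a node of priority $0$ without affecting the run. Since $3n+i+5$ edges leave the nodes of level $i$, we have the following.

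**Fact 1.** *The game $\mathcal H_n$ has $5n+1$ nodes, $(7n^2+11n)/2+1$ edges and highest priority $6n+2$.*

As in [4], a counter value is the set $B\subseteq\{1,\dots,n\}$ of its one-bits. The following notation refers to $B$.

- $z$ is the least positive integer not in $B$.
- For $0\le i\le n$, $i^+$ is the least element of $B\cup\{n+1\}$ that exceeds $i$.
- $c_0$ is another name for the node $f_{0^+}$.

Let $0\le k\le\min(z,n)$ be a reading of the clock. Call level $i$ *closed* if $i\in B$ or $i\le k$, and *open* otherwise. Thus the closed levels are those in $B$, together with $z$ if $k=z$, and every open level exceeds $k$. Define the strategy $\sigma_{B,k}$ by

$$
g_i\mapsto f_{i^+},\qquad
c_i\mapsto c_{\min(i-1,k)},\qquad
d_i\mapsto\begin{cases}e_i&\text{if $i$ is closed,}\\ c_k&\text{if $i$ is open.}\end{cases}
$$

The $f$-nodes have no choice. We will show that the run consists of these strategies alone. Figure 2 displays it for $n=2$.

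| $B$ | $k$ | $c_1$ | $c_2$ | $d_1$ | $d_2$ | $g_1$ |
|---|---|---|---|---|---|---|
| $\emptyset$ | 1 | $f_3$ | $c_1$ | $e_1$ | $c_1$ | $f_3$ |
| $\{1\}$ | 0 | $f_1$ | $f_1$ | $e_1$ | $f_1$ | $f_3$ |
| $\{1\}$ | 1 | $f_1$ | $c_1$ | $e_1$ | $c_1$ | $f_3$ |
| $\{1\}$ | 2 | $f_1$ | $c_1$ | $e_1$ | $e_2$ | $f_3$ |
| $\{2\}$ | 0 | $f_2$ | $f_2$ | $f_2$ | $e_2$ | $f_2$ |
| $\{2\}$ | 1 | $f_2$ | $c_1$ | $e_1$ | $e_2$ | $f_2$ |
| $\{1,2\}$ | 0 | $f_1$ | $f_1$ | $e_1$ | $e_2$ | $f_2$ |
| $\{1,2\}$ | 1 | $f_1$ | $c_1$ | $e_1$ | $e_2$ | $f_2$ |

**Figure 2. The Run on $\mathcal H_2$**

We first compute the valuations. For $0\le i\le n$, put $P_i:=\{f_j,e_j,g_j\mid j\in B,\ j>i\}$.

**Lemma 2.** *Under $\sigma_{B,k}$, the first component of every valuation is the sink. Moreover, $[f_{i^+}]=P_i$ for $0\le i\le n$, and for $1\le i\le n$,*

$$
\begin{aligned}
{}[c_i]&=P_0\cup\{c_j\mid 1\le j\le\min(i-1,k)\}\cup\{c_i\},\\
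[e_i]&=\begin{cases}P_i\cup\{g_i,e_i\}&\text{if $i$ is closed,}\\ [c_k]\cup\{d_i,e_i\}&\text{if $i$ is open,}\end{cases}\\
[f_i]&=[e_i]\cup\{f_i\}.
\end{aligned}
$$

*Proof.* Work in $\mathcal H_n|_{\sigma_{B,k}}$. If $i$ is closed, the edge from $e_i$ to $d_i$ leads straight back to $e_i$. It therefore lies on no loopless path to the sink, and the only simple cycle containing it is dominated by the even node $e_i$. Delete these edges.

Now there is a single path from $f_{i^+}$. It climbs through $f_j,e_j,g_j$ for the levels $j\in B$ above $i$ and ends in the sink. The single path from $g_i$ joins it at once. The single path from $c_i$ descends through $c_{\min(i-1,k)},\dots,c_0$, and $c_0=f_{0^+}$. Every path from $d_i$, $e_i$ or $f_i$ reaches $g_i$ or $c_k$ within three moves. Hence all paths lead to the sink, which is the only odd dominating cycle node and so the first component of every valuation.

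All other nodes are more relevant than the sink, so we can read off the formulas for $[f_{i^+}]$, $[c_i]$, $[f_i]$ and, on closed levels, $[e_i]$. In particular, for $0\le j\le n$ and $1\le i\le n$:

> $(*)$ The set $[c_j]$ consists of $P_i$, of $f_i$ and $g_i$ if $i\in B$, and of nodes less relevant than $f_i$.

If $i$ is open, then $[e_i]$ is the smaller of $P_i\cup\{g_i,e_i\}$ and $[c_k]\cup\{d_i,e_i\}$. By $(*)$, the even node $g_i$ decides, so the second set is smaller. □

Nodes are therefore compared by their sets $[v]$. The next lemma lists all the comparisons we need.

**Lemma 3.** *Under $\sigma_{B,k}$, the following hold for $1\le i\le n$ and $0\le j\le n$.*

- *(a) The best of $f_{j+1},\dots,f_{n+1}$ is $f_{j^+}$, where $f_z$ is left out of the list if $k=z$.*
- *(b) The best of $c_0,\dots,c_{i-1}$ is $c_{\min(i-1,k+1)}$.*
- *(c) If $i$ is open, then $c_k\prec e_i\prec c_{k+1}$.*
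- *(d) If $i\in B$, then $c_j\prec e_i$.*
- *(e) If $k=z$, then $c_j\prec f_z$. In this case $f_z\prec e_i$ if $i$ is closed and $i\ge z$, and $e_i\prec f_z$ otherwise.*

*Proof.* (a) For $i\in B$ we have $f_{i^+}\prec f_i$, decided by $g_i$. So the $f$-nodes with index in $B\cup\{n+1\}$ get worse as the index grows. For open $i$ we have $f_i\prec f_{i^+}$, decided by $f_i$ because of $(*)$. Together these give the claim.

(b) We have $[c_j]=[c_{j-1}]\cup\{c_j\}$ for $1\le j\le k+1$, and $[c_j]=[c_k]\cup\{c_j\}$ for $j\ge k+1$. The clock priorities are even and decreasing. Hence the valuations rise up to $c_{k+1}$ and fall after it.

(c) The three sets are $[c_k]$, $[c_k]\cup\{d_i,e_i\}$ and $[c_k]\cup\{c_{k+1}\}$. The deciding nodes are $e_i$ and $c_{k+1}$.

(d) By $(*)$, both sets contain $P_i\cup\{g_i\}$, and the odd node $f_i\in[c_j]$ decides.

(e) Here $[f_z]=P_z\cup\{f_z,e_z,g_z\}$. The set $[c_j]$ consists of $P_z$ and nodes less relevant than $f_z$. The same is true of $[e_i]$ if $i$ is open or $i<z$. So $g_z$ decides these comparisons in favour of $f_z$. If $i\ge z$ is closed, then $[f_z]$ consists of $P_i\cup\{f_i,g_i\}$ and nodes less relevant than $f_i$. Since $[e_i]=P_i\cup\{g_i,e_i\}$, the odd node $f_i$ decides in favour of $e_i$. □

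For $z\le n$, let $B':=(B\cup\{z\})\setminus\{1,\dots,z-1\}$. This is the binary increment of $B$.

**Lemma 4.** *The following hold in $\mathcal H_n$.*

1. $\iota=\sigma_{\emptyset,1}$.
2. *(Tick.) If $k<\min(z,n)$, then $(\sigma_{B,k})'=\sigma_{B,k+1}$.*
3. *(Carry.) If $z\le n$, then $(\sigma_{B,z})'=\sigma_{B',0}$.*
4. *If $B=\{1,\dots,n\}$, then $\sigma_{B,n-1}$ is not improvable.*

*Proof.* 1. The successor of greatest reward is the sink for $c_1$ and for every $g_i$. It is $e_1$ for $d_1$, and it is $c_1$ for $c_i$ and $d_i$ with $i>1$.

2. The closed levels are those in $B$. By (a), each $g_i$ keeps its choice and the best $f$-node is $c_0$. By (b), the best node of $S_i$ is then $c_{\min(i-1,k+1)}$, and $c_i$ moves there. If $i\in B$, then $d_i$ keeps $e_i$ by (d). If $i$ is open, then $i\ge k+1$. By (c), $d_i$ moves to $e_i$ if $i=k+1$, and to $c_{k+1}$ if $i>k+1$. The result is $\sigma_{B,k+1}$.

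3. By (a) and (e), $f_z$ is the best of all $f$- and $c$-nodes. So every $c_i$ moves to $f_z$, and so does $g_i$ for $i<z$. For $i\ge z$, the node $g_i$ keeps $f_{i^+}$ by (a). By (e), $d_i$ chooses $e_i$ if $i\in B'$, and $f_z$ otherwise. Since $B'$ has least element $z$ and agrees with $B$ above $z$, the result is $\sigma_{B',0}$.

4. For this $B$, the strategies $\sigma_{B,n-1}$ and $\sigma_{B,n}$ coincide. By part 2, every node already uses its best successor. □

**Theorem 5.** *For every $n\ge1$, the strategy improvement algorithm with the locally optimizing policy performs exactly $3\cdot2^n-5$ iterations on $\mathcal H_n$.*

*Proof.* By Lemma 4, repeated application of the policy leads from $\sigma_{\emptyset,1}$ through all counter values in binary order to the non-improvable strategy $\sigma_{\{1,\dots,n\},n-1}$. The algorithm does not stop earlier, because each step on the way moves some node to a strictly better successor. A carry moves $c_1$. A tick moves $d_z$ if $z\le n$, and $c_n$ otherwise.

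For each $z\le n$ there are $2^{n-z}$ sets $B$ whose least missing element is $z$. Each takes $z$ ticks and one carry, except that the tick for $B=\emptyset$ is skipped. The full set takes $n-1$ ticks. The total is

$$\sum_{z=1}^n(z+1)\,2^{n-z}-1+(n-1)=(3\cdot2^n-n-3)+n-2=3\cdot2^n-5.\qquad\square$$

By Fact 1, the algorithm needs exponentially many iterations on games with $\mathcal O(n)$ nodes and $\mathcal O(n^2)$ edges. Its worst-case running time is therefore super-polynomial.

This recovers the main result of [6]. The $n$-th game there has $14n+11$ nodes and highest priority $16n+16$, and takes $13\cdot2^n-9$ iterations. The game $\mathcal H_{n+3}$ has $5n+16$ nodes and highest priority $6n+20$, and takes $24\cdot 2^n-5$ iterations. Both families have quadratically many edges, with leading coefficient $3$ there and $7/2$ here.

## 6. Conclusion

The locally optimizing policy can be made to count using only a tick and a carry. The reason is that a single event, the rise of the entrance $f_z$, is seen at the same moment by every node that has to react to it. No signal has to be relayed, so the proof has no intermediate states to track.

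Friedmann [6] also remarks, without proof, on Schewe's globally optimizing policy [9], on games of out-degree two and on random initial strategies. We make no claim about these variants. Modified constructions for the first two are given in [7], and it would be interesting to know whether they admit equally short proofs.

## References

[1] C. S. Calude, S. Jain, B. Khoussainov, W. Li and F. Stephan. Deciding parity games in quasipolynomial time. In *Proc. STOC*, 2017.

[2] E. A. Emerson and C. S. Jutla. Tree automata, $\mu$-calculus and determinacy. In *Proc. FOCS*, 1991.

[3] E. A. Emerson, C. S. Jutla and A. P. Sistla. On model-checking for fragments of $\mu$-calculus. In *Proc. CAV*, 1993.

[4] J. Fearnley. Exponential lower bounds for policy iteration. In *Proc. ICALP*, 2010. arXiv:1003.3418.

[5] J. Fearnley and R. Savani. The complexity of all-switches strategy improvement. *Logical Methods in Computer Science*, 14(4:9), 2018.

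[6] O. Friedmann. A super-polynomial lower bound for the parity game strategy improvement algorithm as we know it. arXiv:0901.2731, 2009.

[7] O. Friedmann. An exponential lower bound for the latest deterministic strategy iteration algorithms. *Logical Methods in Computer Science*, 7(3:19), 2011.

[8] M. Jurdziński. Small progress measures for solving parity games. In *Proc. STACS*, 2000.

[9] S. Schewe. An optimal strategy improvement algorithm for solving parity and payoff games. In *Proc. CSL*, 2008.

[10] J. Vöge and M. Jurdziński. A discrete strategy improvement algorithm for solving parity games. In *Proc. CAV*, 2000.

[11] H. Zhong and Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: The price of algorithmic anarchy. arXiv:2609.40147, 2026.

[12] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science*, 200:135–183, 1998.
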